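\documentclass[10pt,oneside,a4paper]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\rd}[1]{\left\lfloor #1\right\rfloor}
\DeclareMathOperator{\Lim}{Lim}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

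\title{\bf On the accumulation points of Fujita's log spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\pagestyle{headings}

\begin{abstract}
We prove the remaining part of Fujita's log spectrum conjecture: in dimension $n$, the $k$-th iterated accumulation points of pseudo-effective thresholds are at most $n-k$. This is optimal for lc pairs. For log smooth pairs, the accumulation points are thresholds in lower dimension, and the largest $k$-th one has integer part exactly $\lfloor\frac{n+2}{k+1}\rfloor-1$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{Fuj92} and \cite{Fuj96}, Fujita proposed a description of the set of Kodaira energies of polarized pairs of a given dimension. Up to sign, the Kodaira energy is the following invariant.

\begin{definition}
Let $(X,\Delta)$ be a projective lc pair and let $M$ be a big Cartier divisor on $X$. The pseudo-effective threshold is
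\[
\tau(X,\Delta;M):=\inf\{t\geq 0 \mid K_X+\Delta+tM \text{ is pseudo-effective}\}.
\]
\end{definition}

Throughout the paper, $I\subset(0,1]$ is a fixed finite set of rational numbers containing $1$. The classical case is $I=\{1\}$.

\begin{definition}
Let $\Sp^{lc}_n$ be the set of all $\tau(X,\Delta;M)$, where $(X,\Delta)$ is a projective lc pair of dimension $n$ with coefficients in $I$ and $M$ is an ample Cartier divisor. Let $\Sp_n\subseteq\Sp^{lc}_n$ be the subset coming from log smooth pairs. For $S\subseteq\rr$, we write $\Lim S$ for the set of accumulation points of $S$, and $\Lim^k$ for the $k$-th iterate of this operation.
\end{definition}

The log spectrum conjecture has two parts. The first says that $\Sp_n$ satisfies the ascending chain condition (ACC). It was proved by Di Cerbo \cite{DiC16}, and extended to lc pairs by Han and Li \cite{HL20}. The second part, which Fujita attributes to Shokurov, says that
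\[
\Lim^k\Sp_n\subseteq[0,n-k]\qquad\text{for }1\leq k\leq n.
\]
See (3.7) in \cite{Fuj96}, and Conjecture 1.1 in \cite{HL21} and \cite{Li21} for this formulation. We prove it, and we allow lc singularities.

\begin{theorem}\label{fujita}
Let $1\leq k\leq n$. Then $\Lim^k\Sp^{lc}_n$ consists of rational numbers, and its largest element is $n-k$.
\end{theorem}

For smooth varieties without boundary, zero is the only accumulation point \cite{DiC17}. For pairs, Han and Li \cite{HL21} showed that a $k$-th accumulation point is attached to a numerically trivial generalized pair of dimension at most $n-k$. From this, Li \cite{Li21} obtained the bound $n-k+1$, which is the best previous bound that we know of. Their induction uses adjunction and passes through the coefficients $1-\frac1m$. For those coefficients $n-k+1$ is optimal \cite{Li21}, so a different induction is needed. Ours never changes the coefficient set.

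For log smooth pairs much more is true. The following is our main theorem.

\begin{theorem}\label{main}
Let $\tau$ be an accumulation point of $\Sp_n$. Then $\tau$ is approached only from above, and $\tau\in\Sp_{n-1}$. If $\tau>1$, then
\[
\tau\in\Sp_{n-1-\rd{\tau}}.
\]
\end{theorem}

The first assertion is Di Cerbo's theorem, of which we get a new proof. The inclusion $\Lim\Sp_n\subseteq\Sp_{n-1}$ is the analogue of a known property of log canonical thresholds \cite{dFM}, \cite{HMX14}. The last assertion says that accumulating at a large number costs many dimensions. It gives the true size of the accumulation points.

\begin{theorem}\label{sharp}
Let $1\leq k\leq n$ and put $c:=\rd{\frac{n+2}{k+1}}-1$. Then
\[
c\in\Lim^k\Sp_n\subseteq[0,c+1).
\]
Moreover $\Lim^n\Sp_n=\{0\}$. If $I=\{1\}$, the largest accumulation point of $\Sp_n$ is $\rd{n/2}$.
\end{theorem}

Li left open in \cite{Li21} whether his bound is sharp for log smooth pairs with reduced boundary. By Theorem \ref{sharp} it is not, and in general neither is the conjectured one. It also follows that the set $-\Sp_n$ of Kodaira energies is closed and well ordered, of order type $\omega^n+1$.

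The proof of Theorem \ref{main} has three steps. Given a sequence of pairs whose thresholds accumulate at $\tau$, we construct almost holomorphic fibrations whose fibers are bounded and have threshold $\tau$. We then show that the base has dimension at least $\rd\tau$. Finally, if $\tau>1$, we show that a boundary component of the fiber has threshold $\tau$ as well.

The first step rests on the work of Campana and P\u{a}un on foliations of positive slope \cite{CP19}. It is inspired by the proofs of the boundedness of Fano manifolds in \cite{Cam92} and \cite{KMM}. The other two steps use \cite{BCHM} and a finiteness theorem from \cite{HL20}. The singular case also needs Birkar's theorem on the descent of nef divisors \cite{Bir21}.

\section{Preliminaries}

We work over $\cc$ and follow the terminology of \cite{KM}. Pairs are projective with rational coefficients. A pair $(X,\Delta)$ is log smooth if $X$ is smooth, $\Supp\Delta$ has simple normal crossings, and the coefficients lie in $[0,1]$. Unless we say otherwise, the nonzero coefficients of $\Delta$ lie in $I$.

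The threshold of a point is $0$. Thus $\Sp_0=\{0\}$, and we set $\Sp_n=\emptyset$ for $n<0$. Products with an elliptic curve show that $\Sp_{n-1}\subseteq\Sp_n$.

Fix a rational number $\epsilon_0\in(0,\frac12]$ such that $I\setminus\{1\}\subset(0,1-\epsilon_0]$. The letter $\epsilon$ always denotes a rational number in $[0,\epsilon_0]$, and we put
\[
\Delta^\epsilon:=\Delta-\epsilon\rd\Delta.
\]
If $\pi:W\to X$ is a birational morphism, $\Delta_W$ denotes the sum of $\pi_*^{-1}\Delta$ and all the $\pi$-exceptional prime divisors. When $(X,\Delta)$ is log smooth and $W$ is smooth,
\begin{equation}\label{pull}
K_W+\Delta_W^\epsilon-\pi^*(K_X+\Delta^\epsilon)\quad\text{is effective and $\pi$-exceptional.}
\end{equation}

\begin{lemma}\label{basic}
Let $(X,\Delta)$ be log smooth of dimension $n\geq1$, with arbitrary coefficients. Let $M$ be a nef and big Cartier divisor, and put $\tau=\tau(X,\Delta;M)$.
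\begin{enumerate}
\item $K_X+(n+1)M$ is pseudo-effective. In particular $\tau\leq n+1$.
\item If $\tau>n$, there is a birational morphism $\rho:X\to\pp^n$ with $\oo_X(M)\cong\rho^*\oo(1)$.
\item If $M$ is semiample, then $\tau\in\qq$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Kawamata--Viehweg vanishing, $h^0(K_X+jM)$ is a polynomial of degree $n$ in $j\geq1$. This gives (1). If $\tau>n$, it vanishes for $1\leq j\leq n$, and then (2) is Theorem 2.2 in \cite{Fuj89}. For (3), replace $M$ by a general $\qq$-divisor in its class, so that $(X,\Delta+(n+1)M)$ is lc. Rationality in that situation is proved in Section 3 of \cite{DiC16}.
\end{proof}

The next statement is a special case of Theorems 1.3 and 1.4 in \cite{HL20}.

\begin{theorem}[Han and Li]\label{hanli}
Fix $n$ and a finite set $J\subset[0,1]$. Consider the thresholds $\tau(X,B;M)$, where $(X,B)$ is log smooth of dimension $n$ with coefficients in $J$, and $M$ is a nef and big Cartier divisor. They form an ACC set. If $1\notin J$, this set has no positive accumulation point.
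\end{theorem}

We need two facts about bounded families.

\begin{lemma}\label{finite}
Fix $n$ and $v$. Consider log smooth pairs $(X,\Delta)$ of dimension $d\leq n$ with a nef and big Cartier divisor $M$, such that $L^d$, $\Delta\cdot L^{d-1}$ and $M\cdot L^{d-1}$ are at most $v$ for some very ample divisor $L$. Then only finitely many functions $\epsilon\mapsto\tau(X,\Delta^\epsilon;M)$ occur.
\end{lemma}

\begin{proof}
The polarized varieties $(X,L)$ are bounded. The system $|K_X+(d+1)L+M|$ has bounded degree, and it is free by Kodaira vanishing and Castelnuovo--Mumford regularity. If $N$ is a general member, the pairs $(X,\Delta+N)$ are log smooth and bounded. So our pairs are fibers of finitely many families $(\mathcal X,\mathcal D)\to U$, projective and log smooth over smooth irreducible varieties, on which $L$ and $M\sim N-K_X-(d+1)L$ extend to divisors $\mathcal L$ and $\mathcal M$.

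Let $u,u'\in U$ correspond to two of our pairs, and let $t,\eta>0$ be rational. The divisor $t\mathcal M+\eta\mathcal L$ is ample over a neighborhood of $\{u,u'\}$. After shrinking $U$ around these points, it is $\qq$-linearly equivalent over $U$ to a divisor $\mathcal H$ such that $(\mathcal X,\mathcal D^\epsilon+\mathcal H)$ is log smooth over $U$. In such a family the volume of the log canonical divisor is constant, by Theorem 1.8 in \cite{HMX13}. Letting $\eta\to0$, we see that $\vol(K_X+\Delta^\epsilon+tM)$ is the same for $u$ and $u'$. The threshold is the infimum of the $t>0$ for which this volume is positive.
\end{proof}

\begin{lemma}\label{rc}
Fix $n$ and $v$. There is $d$ such that any two points of a rationally connected variety $V\subset\pp^N$, of dimension at most $n$ and degree at most $v$, lie on an irreducible rational curve in $V$ of degree at most $d$.
\end{lemma}

\begin{proof}
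The linear span of $V$ has bounded dimension, so we may fix $N$. By Noetherian induction on the Chow variety, there are finitely many smooth projective families $\mathcal V\to U$ over irreducible bases, with morphisms $\mathcal V\to\pp^N$, such that each $V$ is the birational image of a fiber. By IV.3.11 in \cite{Kol96} we may assume that all fibers are rationally connected. Any two distinct points of a fiber lie on a very free rational curve, by IV.3.9 in \cite{Kol96}. The deformations of this curve join all pairs of points in an open subset of $\mathcal V\times_U\mathcal V$. Finitely many of these open sets cover the complement of the diagonal.
\end{proof}

We now recall the results on slopes that we use; see \cite{GKP} and Section 2 of \cite{CP19}. Let $X$ be smooth and projective. A class $\alpha\in N_1(X)_\rr$ is movable if it is nonnegative on effective divisors. Torsion-free sheaves have Harder--Narasimhan filtrations with respect to $\alpha$. The extreme slopes $\mu_{\alpha,\min}$ and $\mu_{\alpha,\max}$ are additive under reflexive tensor products.

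For $\delta\geq0$, let $T_\alpha^{>\delta}\subseteq T_X$ be the step of the filtration which collects the slopes greater than $\delta$. Comparing slopes, we see that the map $\wedge^2T_\alpha^{>\delta}\to T_X/T_\alpha^{>\delta}$ given by the Lie bracket vanishes. So $T_\alpha^{>\delta}$ is a foliation, possibly zero.

For a foliation $\G$ we put $K_\G=-c_1(\G)$. We say that $\G$ is algebraic if it is induced by a rational map with irreducible general fibers. A \emph{leaf} will then mean the closure of a very general fiber. The leaves of the zero foliation are points.

\begin{theorem}[Campana and P\u{a}un]\label{cp}
Let $\G$ be a foliation on a smooth projective variety $X$.
\begin{enumerate}
\item If $\mu_{\alpha,\min}(\G)>0$ for a movable class $\alpha$, then $\G$ is algebraic and its leaves are rationally connected.
\item Suppose that $\G$ is induced by a morphism with very general fiber $G$. Let $(X,B)$ be log smooth, with arbitrary coefficients. If $K_G+B|_G$ is pseudo-effective, then so is $K_\G+B$.
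\end{enumerate}
\end{theorem}

Part (1) is Theorem 1.1 in \cite{CP19}. For (2), see Theorem 2.11 in \cite{CP15} and Section 3 of \cite{CP19}, or Lemma 5.1 in \cite{ACSS}.

\section{Fibrations with bounded fibers}

We begin by bounding the degree of a leaf in terms of the minimal slope. The proof is the classical Wronskian argument, carried out along the leaves. Jets along the leaves are used in a similar way to prove algebraicity in \cite{BM} and \cite{CP19}.

\begin{lemma}\label{wronskian}
Let $X$ be smooth and projective, and let $\alpha$ be a movable class. Let $\G$ be a foliation of rank $r\geq1$ with $\mu:=\mu_{\alpha,\min}(\G)>0$, and let $G$ be a leaf. Let $L$ be a big $\qq$-divisor, and assume that $L$ is ample or that $\G=T_X$. Then
\[
\vol(L|_G)\leq2\left(\frac{2\,L\cdot\alpha}{\mu}\right)^r.
\]
\end{lemma}

\begin{proof}
Let $m$ be large and divisible, and put $V=H^0(X,mL)$. In both cases $V$ surjects onto $H^0(G,mL|_G)$. Call $h$ the dimension of the latter space.

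Let $X^\circ$ be the open set where $\G$ is a subbundle; its complement has codimension at least two. On $X^\circ$ we have the bundles $J^j$ of $j$-jets of $mL$ along $\G$, with exact sequences
\[
0\to\Sym^j\G^*\otimes\oo(mL)\to J^j\to J^{j-1}\to0,\qquad J^{-1}=0.
\]
For $j\geq0$, let $\K_j\subseteq V\otimes\oo_X$ be the saturated subsheaf which extends the kernel of $V\otimes\oo_{X^\circ}\to J^{j-1}$. Its fiber at a very general point consists of the sections whose restriction to the leaf vanishes there to order at least $j$. Hence the ranks $r_j$ of the sheaves $\K_j/\K_{j+1}$ add up to $h$.

The sheaf $\K_j/\K_{j+1}$ embeds in the reflexive hull of $\Sym^j\G^*\otimes\oo(mL)$. Therefore
\[
r_j\leq\binom{j+r-1}{r-1},\qquad c_1(\K_j/\K_{j+1})\cdot\alpha\leq r_j(mL\cdot\alpha-j\mu).
\]
For large $j$, the sheaf $(V\otimes\oo_X)/\K_j$ is filtered by all these quotients. It is globally generated, so its degree is nonnegative. With $\lambda=L\cdot\alpha/\mu$, we get $\sum_j jr_j\leq m\lambda h$. It follows that
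\[
\frac h2\leq\sum_{j\leq2m\lambda}r_j\leq\binom{\rd{2m\lambda}+r}{r}.
\]
Now let $m\to\infty$.
\end{proof}

The directions of small slope contribute little to the threshold.

\begin{lemma}\label{cut}
Let $(X,\Delta)$ be log smooth of dimension $n$, and let $M$ be a big and semiample Cartier divisor. Fix $\epsilon$ and assume $\tau(X,\Delta^\epsilon;M)>0$. Then there is a movable class $\alpha$ with
\begin{equation}\label{alpha}
M\cdot\alpha=1,\qquad K_X\cdot\alpha\leq0,\qquad\Delta\cdot\alpha\leq2n+2,
\end{equation}
which has the following property. Let $\delta\geq0$, and let $\pi:W\to X$ be a log resolution of $(X,\Delta)$ on which $T_\alpha^{>\delta}$ is induced by a morphism. Let $G$ be a very general fiber, $\Delta_G=\Delta_W|_G$ and $M_G=\pi^*M|_G$. Then
\[
\tau(X,\Delta^\epsilon;M)\leq\tau(G,\Delta_G^\epsilon;M_G)+n\delta.
\]
\end{lemma}

\begin{proof}
Put $\tau=\tau(X,\Delta^\epsilon;M)$. The class $K_X+\Delta^\epsilon+\tau M$ lies on the boundary of the pseudo-effective cone, so it vanishes on a nonzero movable class $\alpha$. Since $M$ is big, we may assume $M\cdot\alpha=1$. By Lemma \ref{basic},
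\[
0\leq\tfrac12\Delta\cdot\alpha\leq\Delta^\epsilon\cdot\alpha\leq-K_X\cdot\alpha\leq n+1,
\]
which gives \eqref{alpha}.

Let $\G=T_\alpha^{>\delta}$. The slopes of $T_X/\G$ are at most $\delta$, so $K_\G\cdot\alpha\leq K_X\cdot\alpha+n\delta$. Take a rational number $t>\tau(G,\Delta_G^\epsilon;M_G)$ and a general divisor $H\sim_\qq t\pi^*M$. We apply Theorem \ref{cp}(2) to $(W,\Delta_W^\epsilon+H)$ and push forward to $X$. This shows that $K_\G+\Delta^\epsilon+tM$ is pseudo-effective, which is also clear if $\G=0$. Intersecting with $\alpha$ gives $0\leq t-\tau+n\delta$.
\end{proof}

A dominant rational map $X\dashrightarrow T$ is an \emph{almost holomorphic fibration} if it restricts to a proper morphism with connected fibers between nonempty open subsets. If $(X,\Delta)$ is log smooth and $F$ is a general fiber, then $(F,\Delta|_F)$ is log smooth and $K_F=K_X|_F$.

\begin{proposition}\label{fibration}
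Let $(X_i,\Delta_i)$ be a sequence of log smooth pairs of dimension $n$, with ample Cartier divisors $M_i$. After passing to a subsequence, there are almost holomorphic fibrations $f_i:X_i\dashrightarrow T_i$, with very general fibers $F_i$, such that for every $\epsilon$:
\begin{enumerate}
\item the number $\theta(\epsilon):=\tau(F_i,\Delta_i^\epsilon|_{F_i};M_i|_{F_i})$ does not depend on $i$;
\item $\tau(X_i,\Delta_i^\epsilon;M_i)\geq\theta(\epsilon)$ for all $i$, and $\lim_i\tau(X_i,\Delta_i^\epsilon;M_i)=\theta(\epsilon)$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: a very ample divisor.} As in \cite{DiC16}, we measure degrees with an adjoint divisor. Let $b$ be a common denominator of $I$. By the cone theorem, $A_i=b(K_{X_i}+\Delta_i+(2n+1)M_i)$ and $K_{X_i}+(n+2)A_i$ are ample Cartier divisors. By Theorem 1.1 and Lemma 1.2 in \cite{Kol93}, a multiple of the latter, depending only on $n$, is very ample. Thus there are very ample divisors
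\begin{equation}\label{L}
L_i=aK_{X_i}+a'\Delta_i+a''M_i,
\end{equation}
where $a,a',a''>0$ do not depend on $i$. Degrees on $X_i$ are taken with respect to $L_i$.

\emph{Step 2: foliations defined by free curves.} Let $X=X_i$. A general deformation of a free rational curve passes through a general point, and it avoids any given closed set of codimension at least two. Every rational curve through a very general point is free. See II.3.5, II.3.7 and II.3.11 in \cite{Kol96}.

Let $\beta=R_1+\dots+R_s$ be a sum of free rational curves, possibly empty, and put $\F_\beta=T_\beta^{>0}$. The sheaf $\mathcal Q_\beta=T_X/\F_\beta$ pulls back to a nef vector bundle on a general deformation of each $R_j$, and $c_1(\mathcal Q_\beta)\cdot\beta\leq0$. So all these vector bundles are trivial. Since $T_{\pp^1}$ has no nonzero map to a trivial bundle, a general deformation of $R_j$ is tangent to $\F_\beta$.

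If $R$ is another free curve, then $\F_\beta\subseteq\F_{\beta+R}$. Indeed, $\mathcal Q_{\beta+R}$ is trivial on general deformations of the $R_j$, so its subsheaves have nonpositive degree on $\beta$. The image of $\F_\beta$ in it is therefore zero.

Let $r\geq0$ be the largest integer with the following property: for some $d_0$ and infinitely many $i$, there is a sum $\beta_i$ of free curves on $X_i$ with $L_i\cdot\beta_i\leq d_0$ and $\operatorname{rank}\F_{\beta_i}=r$. Pass to these indices and put $\F_i=\F_{\beta_i}$. By Theorem \ref{cp}, $\F_i$ is induced by a rational map $f_i:X_i\dashrightarrow T_i$ to a projective variety, with rationally connected leaves. Since $\beta_i$ is integral, the slopes of $\F_i$ are at least $1/n$. By Lemma \ref{wronskian}, the leaves have degree at most $2(2nd_0)^r$.

\emph{Step 3: $f_i$ is almost holomorphic.} We claim the following.
\begin{itemize}
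\item[$(*)$] Fix $v$. For $i\gg0$, every rationally connected subvariety of degree at most $v$ through a very general point of $X_i$ lies in the domain of $f_i$ and is contracted by $f_i$.
\end{itemize}

Let $d$ be given by Lemma \ref{rc}. By the maximality of $r$, for $i\gg0$ we have $\F_{\beta_i+R}=\F_i$ for all free curves $R$ of degree at most $d$. A general deformation of such an $R$ is then tangent to $\F_i$, hence contracted by $f_i$.

Embed $T_i$ in a projective space, and let $\mathcal H$ be the linear system without fixed components which defines $f_i$. A general deformation of $R$ avoids the base locus of $\mathcal H$, so $\mathcal H\cdot R=0$. In particular, every rational curve $C$ of degree at most $d$ through a very general point $x$ satisfies $\mathcal H\cdot C=0$. Thus $C$ is disjoint from every member of $\mathcal H$ not containing $x$. So $C$ avoids the base locus and is contracted. Now $(*)$ follows from Lemma \ref{rc}.

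Applying $(*)$ to the leaves of $\F_i$, we see that for $i\gg0$ they do not meet the indeterminacy locus of $f_i$. Hence $f_i$ is almost holomorphic.

\emph{Step 4: the thresholds.} The fibers $F_i$ are smooth of bounded degree. If $r>0$, then $K_{F_i}+(r+1)L_i|_{F_i}$ is pseudo-effective. Together with \eqref{L}, this bounds the degrees of $\Delta_i|_{F_i}$ and $M_i|_{F_i}$. By Lemma \ref{finite}, (1) holds on a subsequence. The inequality in (2) follows by restricting to $F_i$.

It remains to compute the limit. Fix $\epsilon$ and $\delta>0$. We only need to consider indices with $\tau(X_i,\Delta_i^\epsilon;M_i)>0$. Let $\alpha_i$ and $G_i$ be as in Lemma \ref{cut}. By \eqref{alpha} and \eqref{L}, the numbers $L_i\cdot\alpha_i$ are bounded. By Theorem \ref{cp} and Lemma \ref{wronskian}, the leaves of $T_{\alpha_i}^{>\delta}$ are rationally connected of bounded degree. By $(*)$, for $i\gg0$ they lie in fibers of $f_i$.

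Let $t>\theta(\epsilon)$ be rational. A multiple of $K_{X_i}+\Delta_i^\epsilon+tM_i$ has a nonzero section on $F_i$, and hence on the preimage of a nonempty open subset of $T_i$. This section is nonzero on a leaf of $T_{\alpha_i}^{>\delta}$. By \eqref{pull}, we get $\tau(G_i,\Delta_{G_i}^\epsilon;M_{G_i})\leq t$. Lemma \ref{cut} now gives
\[
\tau(X_i,\Delta_i^\epsilon;M_i)\leq\theta(\epsilon)+n\delta\qquad\text{for }i\gg0.\qedhere
\]
\end{proof}

\section{Accumulation points for log smooth pairs}

This section contains the proofs of Theorems \ref{main} and \ref{sharp}. We first study a single log smooth pair $(X,\Delta)$ of dimension $n$, with an ample Cartier divisor $M$. Assume that $\tau:=\tau(X,\Delta;M)$ is positive, and put
\[
D:=K_X+\Delta+\tau M.
\]
This $\qq$-divisor is pseudo-effective and not big.

Since $M$ is ample, $D\sim_\qq K_X+\Theta$ for a klt pair $(X,\Theta)$ with $\Theta$ big. By \cite{BCHM}, a $D$-MMP with scaling $X\dashrightarrow Y$ ends with a $\qq$-factorial variety on which $D_Y$ is semiample. Here the subscript $Y$ denotes the push-forward. So $D_Y\sim_\qq g^*A$, where $g:Y\to Z$ is a contraction, $A$ is ample and $\dim Z<n$.

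Let $p:W\to X$ and $q:W\to Y$ be a common log resolution. For small $\epsilon\geq0$, each step of the MMP is $(D-\epsilon\rd\Delta)$-negative. Hence
\begin{equation}\label{negative}
p^*(K_X+\Delta^\epsilon+\tau M)=q^*(K_Y+\Delta_Y^\epsilon+\tau M_Y)+E_\epsilon,
\end{equation}
where $E_\epsilon$ is effective and $q$-exceptional. Put
\[
N:=q^*M_Y-p^*M,\qquad\Sigma:=q(\Supp N).
\]
The divisor $N$ is $q$-exceptional and $-N$ is $q$-nef. By the negativity lemma (Lemma 3.39 in \cite{KM}), $N\geq0$ and $\Supp N=q^{-1}(\Sigma)$.

We show that $\Sigma$ is small when $\tau$ is large. The proof of (1) below counts the roots of a Hilbert polynomial, as in the classical bound for the index of a Fano variety. That a nef Cartier divisor descends when its coefficient exceeds $2n$ is used in \cite{Bir21}.

\begin{lemma}\label{codim}
Let $\Sigma'$ be an irreducible component of $\Sigma$, of codimension $e$ in $Y$.
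\begin{enumerate}
\item We have $e\geq\rd\tau+1$.
\item If $e=2$ and $\Sigma'\subseteq\rd{\Delta_Y}$, then $\tau\leq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a small $\epsilon>0$ and define $\Psi$ by
\begin{equation}\label{psi}
K_W+\Psi=q^*(K_Y+\Delta_Y^\epsilon)+\tau N.
\end{equation}
By \eqref{negative}, $K_W+\Psi=p^*(K_X+\Delta^\epsilon)-E_\epsilon$. So the coefficients of $\Psi$ are less than one, and $-\rd\Psi$ is effective and $q$-exceptional.

(1) We localize $Y$ at the generic point $y$ of $\Sigma'$. Then $N\neq0$, and its support is the fiber over $y$. Let $\lambda>0$ be the least number such that $\Psi+\lambda N$ has a coefficient equal to one. Put
\[
\Gamma=\rd{\Psi+\lambda N}-\rd\Psi,\qquad H_j=-\rd\Psi-jp^*M.
\]
The effective divisor $\Gamma$ is projective of dimension $e-1$ over an Artinian quotient of $\oo_{Y,y}$. So the Euler characteristic $P(j)=\chi(\oo_\Gamma(H_j))$, computed with lengths, is a polynomial of degree at most $e-1$. Since $N\equiv-p^*M$ over $Y$, we have
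\begin{align*}
H_j&\equiv K_W+\{\Psi\}+(\tau-j)p^*M,\\
H_j-\Gamma&\equiv K_W+\{\Psi+\lambda N\}+(\tau+\lambda-j)p^*M
\end{align*}
over $Y$. As $q$ is birational, relative Kawamata--Viehweg vanishing applies to both divisors when $j\leq\tau$. For such $j$, the number $P(j)$ is therefore the length of
\[
q_*\oo_W(H_j)\big/q_*\oo_W(H_j-\Gamma).
\]
For $j=0$, the function $1$ lies in the first module and not in the second. So $P(0)\neq0$.

Let $1\leq j\leq\tau$, and let $\varphi$ be a rational function with $\dv_W\varphi+H_j\geq0$. Pushing forward gives $\dv_Y\varphi\geq jM_Y$, and pulling back gives $\dv_W\varphi-jp^*M\geq jN$. The left-hand side is integral, so
\[
\dv_W\varphi-jp^*M\geq\lceil jN\rceil\geq\rd{\Psi+\lambda N}.
\]
Thus $\varphi$ is a section of $H_j-\Gamma$, and $P(j)=0$. The nonzero polynomial $P$ has at least $\rd\tau$ roots, which proves (1).

(2) Cutting $Y$ by $n-2$ general very ample divisors preserves \eqref{psi} and the properties of $\Psi$ and $N$ noted above. So we may assume that $Y$ is a surface and that $y$ is a point of $\Sigma\cap\rd{\Delta_Y}$. The germ $(Y,y)$ is klt. By Proposition 4.18 in \cite{KM}, there is a finite quotient map $(\cc^2,0)\to(Y,y)$ which is \'etale outside the origin.

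Let $v$ be the restriction to $\cc(Y)$ of the order of vanishing at the origin. It is an integer-valued divisorial valuation, and its log discrepancy over $Y$ is $2$. Every Weil divisor on $Y$ becomes Cartier on $\cc^2$. Hence $v(\Delta_Y^\epsilon)\geq1-\epsilon$, and $v(N)=v(M_Y)-v(p^*M)$ is an integer. This integer is positive, because $q^{-1}(y)\subseteq\Supp N$. The log discrepancy of $v$ with respect to $(W,\Psi)$ is positive, so \eqref{psi} gives
\[
0<2-v(\Delta_Y^\epsilon)-\tau v(N)\leq1+\epsilon-\tau.
\]
Now let $\epsilon\to0$.
\end{proof}

The ampleness of $M$ enters through the next lemma. The empty set has dimension $-\infty$.

\begin{lemma}\label{restrict}
Let $V\subseteq X$ be a smooth subvariety. Assume that $p$ is an isomorphism over the generic point of $V$, and that $q$ is an isomorphism at the generic point of the strict transform $V_W$. Put $V_Y=q(V_W)$. If $\dim(V_Y\cap\Sigma)\leq\dim V-2$, then $\kappa(D|_V)=\dim g(V_Y)$.
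\end{lemma}

\begin{proof}
Let $C$ be a curve contracted by $q$ to a point outside $\Sigma$. Then $p^*M\cdot C=0$. Since $M$ is ample, $p$ contracts $C$, and so $E_0\cdot C=0$. By the negativity lemma, $E_0$ vanishes over $Y\setminus\Sigma$. Hence, on the normalization of $V_W$, the pull-back of $E_0$ is effective and exceptional over the normalization of $V_Y$. By \eqref{negative}, $D|_V$ and $D_Y|_{V_Y}$ have the same Iitaka dimension.
\end{proof}

We apply this first to a fiber and then to a boundary component.

\begin{proposition}\label{base}
Let $X\dashrightarrow T$ be an almost holomorphic fibration with very general fiber $F$. If $\tau(F,\Delta|_F;M|_F)<\tau$, then $\tau\leq\dim T+1$.
\end{proposition}

\begin{proof}
Let $t=\dim T$ and suppose that $\tau>t+1$. By Lemma \ref{codim}(1), $\dim\Sigma\leq n-t-2=\dim F-2$. The divisor $D|_F$ is big by assumption, so Lemma \ref{restrict} gives $\dim Z\geq n-t$. Hence a general fiber of $W\to Z$ has dimension at most $t$, and $p^*M$ is nef and big on it. By Lemma \ref{basic}(1), $K_W+\tau p^*M$ is big over $Z$. Then $K_Y+\tau M_Y$ and $D_Y$ are big over $Z$. This is impossible, since $D_Y\sim_\qq g^*A$ and $\dim Z<n$.
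\end{proof}

\begin{proposition}\label{boundary}
Assume that $\tau>1$ and that $\tau(X,\Delta^\epsilon;M)>\tau$ for every $\epsilon>0$. Then there is a component $S$ of $\rd\Delta$ such that $\tau(S,(\Delta-S)|_S;M|_S)=\tau$. In particular $\tau\in\Sp_{n-1}$.
\end{proposition}

\begin{proof}
Suppose that no component of $\rd{\Delta_Y}$ dominates $Z$. Then $D_Y-\epsilon\rd{\Delta_Y}$ is $\qq$-linearly equivalent to an effective divisor for small $\epsilon>0$. By \eqref{negative}, so is $K_X+\Delta^\epsilon+\tau M$, contrary to the assumption. Hence there is a component $S$ of $\rd\Delta$ such that $S_Y$ is a divisor dominating $Z$.

If $\dim Z=n-1$, a general fiber $C$ of $g$ is a smooth curve in the smooth locus of $Y$. The divisor $M_Y$ is big and integral, so $M_Y\cdot C\geq1$. Then
\[
0=D_Y\cdot C\geq-2+S_Y\cdot C+\tau M_Y\cdot C\geq\tau-1,
\]
a contradiction. Thus $\dim Z\leq n-2$.

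By Lemma \ref{codim}(2), $\dim(S_Y\cap\Sigma)\leq n-3$. Lemma \ref{restrict} gives $\kappa(D|_S)=\dim Z<\dim S$. So the divisor $D|_S=K_S+(\Delta-S)|_S+\tau M|_S$ is pseudo-effective and not big. Since $M|_S$ is ample, the threshold on $S$ is $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume $\tau>0$. Take any sequence $\tau_i=\tau(X_i,\Delta_i;M_i)$ in $\Sp_n\setminus\{\tau\}$ converging to $\tau$, and apply Proposition \ref{fibration}. On the resulting subsequence, $\theta(0)=\tau<\tau_i$. This proves the first assertion.

Since the thresholds of $F_i$ and $X_i$ differ, $\dim T_i\geq1$. Hence $\tau=\theta(0)\in\Sp_{n-1}$. Moreover, Proposition \ref{base} gives $\tau<\tau_i\leq\dim T_i+1$. Therefore
\[
\dim F_i\leq n-\rd\tau.
\]

Let $\epsilon>0$. The numbers $\tau(X_i,\Delta_i^\epsilon;M_i)\geq\tau_i>\tau$ converge to $\theta(\epsilon)$. The coefficients of $\Delta_i^\epsilon$ lie in a finite subset of $[0,1)$. By Theorem \ref{hanli}, these numbers cannot converge to $\tau$, and so $\theta(\epsilon)>\tau$. If $\tau>1$, Proposition \ref{boundary} applies to $F_i$, and we get $\tau\in\Sp_{\dim F_i-1}\subseteq\Sp_{n-1-\rd\tau}$.
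\end{proof}

The following towers of projective bundles show that the loss of dimension in Theorem \ref{main} is optimal.

\begin{example}\label{tower}
Fix positive integers $a,h,d_1,\dots,d_k$, and put $c=\rd{a/h}$. Let $P$ be the polytope of nonnegative solutions of
\[
\sum_{l=1}^{a}x_{0,l}+y_0=h,\qquad\sum_{l=1}^{c+1}x_{j,l}+y_j=1+d_jy_{j-1}\quad(1\leq j\leq k).
\]
The right-hand sides are positive on $P$. At a vertex, exactly one variable on each left-hand side is nonzero, and the remaining variables form a system of lattice coordinates. So $P$ defines a smooth toric variety $X$ of dimension $a+k(c+1)$, with an ample Cartier divisor $M$. Each variable is the lattice distance to a facet. Let $\Delta$ be the sum of the divisors corresponding to the facets $y_j=0$.

The divisor $K_X+\Delta+tM$ is pseudo-effective if and only if $tP$ contains a point with all $x_{j,l}\geq1$. This means that there are real numbers $y_j\geq0$ with
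\[
y_0\leq ht-a,\qquad y_j\leq d_jy_{j-1}-(c+1-t).
\]
For $t\leq c+1$, such numbers exist if and only if $ht-a\geq(c+1-t)\sigma$, where
\[
\sigma=\frac1{d_1}+\frac1{d_1d_2}+\dots+\frac1{d_1\cdots d_k}.
\]
Hence
\[
\tau(X,\Delta;M)=\frac{a+(c+1)\sigma}{h+\sigma},
\]
which is a strictly increasing function of $\sigma$. If $c\geq1$, we may omit the variable $y_k$. This lowers the dimension by one and does not change the threshold. Letting $d_k,d_{k-1},\dots,d_1$ tend to infinity in turn, we find
\[
\frac ah\in\Lim^k\Sp_{a+k(c+1)-1}\quad\text{if }c\geq1,\qquad\frac ah\in\Lim^k\Sp_{a+k}\quad\text{if }c=0.
\]
\end{example}

\begin{proof}[Proof of Theorem \ref{sharp}]
By Theorem \ref{main}, the set $\Sp_n$ is closed and $\Lim^k\Sp_n\subseteq\Sp_{n-k}$. In particular $\Lim^n\Sp_n\subseteq\{0\}$. For $h\geq2$ we have $1/h\in\Sp_1$, and more generally $1/h\in\Lim^{n-1}\Sp_n$ by Example \ref{tower}. So $\Lim^n\Sp_n=\{0\}$.

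This shows that $c\in\Lim^k\Sp_n$ if $c=0$. If $c\geq1$, Example \ref{tower} with $a=c$ and $h=1$ gives the same conclusion, because $(k+1)(c+1)-2\leq n$.

For the upper bound, we show by induction on $k$ that
\begin{equation}\label{iterate}
\tau\in\Lim^k\Sp_n\ \text{ and }\ \tau>1\quad\Longrightarrow\quad\tau\in\Sp_{n-k(\rd\tau+1)}.
\end{equation}
The case $k=0$ is trivial. Let $\tau\in\Lim^k\Sp_n$ with $\tau\geq1$, and put $b=\rd\tau$. Then $\tau$ is the limit of elements of $\Lim^{k-1}\Sp_n\cap(\tau,b+1)$. By induction, these lie in $\Sp_{n-(k-1)(b+1)}$. If $\tau>1$, Theorem \ref{main} gives \eqref{iterate}, and then $b\leq n-k(b+1)+1$ by Lemma \ref{basic}. If $\tau=1$, Theorem \ref{main} gives $1\in\Sp_{n-2k+1}$, so $n\geq2k$. In both cases $(k+1)(b+1)\leq n+2$, that is, $b\leq c$.

Finally, let $I=\{1\}$ and $k=1$, so that $c=\rd{n/2}$. We may assume $n\geq2$. An accumulation point $\tau\in(c,c+1)$ would lie in $\Sp_{n-1-c}\subseteq\Sp_c$. By Lemma \ref{basic}(2), it would be the threshold of $\oo(1)$ on $\pp^c$ with respect to a reduced divisor. Such a threshold is an integer, a contradiction.
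\end{proof}

\section{Log canonical pairs}

On a singular variety the fibrations of Section 3 need not be almost holomorphic, and we do not control the singularities of the leaves. We therefore prove Theorem \ref{fujita} for a larger class, in which arbitrary normal varieties appear.

\begin{definition}
A triple $(X,\Delta;M)$ is \emph{admissible} if $(X,\Delta)$ is log smooth and there is a birational morphism $\nu:X\to X_0$ to a normal projective variety such that:
\begin{enumerate}
\item $M$ is the pull-back of an ample Cartier divisor $M_0$;
\item every $\nu$-exceptional prime divisor is a component of $\rd\Delta$.
\end{enumerate}
Let $\A_n$ be the set of thresholds of admissible triples of dimension $n$.
\end{definition}

By \eqref{pull}, applied on a common resolution, the threshold depends only on $(X_0,\nu_*\Delta,M_0)$. Taking log resolutions, we see that $\Sp_n^{lc}\subseteq\A_n$. As before $\A_0=\{0\}$ and $\A_{n-1}\subseteq\A_n$. By Lemma \ref{basic}(3), $\A_n\subset\qq$.

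We use the following special case of Theorem 1.2 in \cite{Bir21}.

\begin{theorem}[Birkar]\label{birkar}
Fix $n$ and $v$. Let $(X,\Delta)$ be log smooth of dimension $n$, and let $M$ be a nef Cartier divisor with $0<\vol(K_X+\Delta+(n+2)M)<v$. Then there are a log smooth pair $(X',B')$ with $B'$ reduced, lying in a bounded family which depends only on $n$, $I$ and $v$, and a birational map $X'\dashrightarrow X$, such that:
\begin{enumerate}
\item $B'$ contains the divisors contracted by $X'\dashrightarrow X$ and the support of the birational transform of $\Delta$;
\item there is a divisor $M'$ on $X'$ with the same pull-back as $M$ to a common resolution;
\item $B'-M'$ is pseudo-effective.
\end{enumerate}
\end{theorem}

\begin{proposition}\label{singular}
Let $(X_i,\Delta_i;M_i)$ be admissible triples of dimension $n$ whose thresholds $\tau_i$ are positive and pairwise distinct. Fix $\epsilon$. Then there are admissible triples $(G_i,\Delta_{G_i};M_{G_i})$ of dimension less than $n$, and numbers $\delta_i\to0$, such that
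\begin{equation}\label{chain}
\tau(G_i,\Delta_{G_i};M_{G_i})\leq\tau_i\leq\tau(X_i,\Delta_i^\epsilon;M_i)\leq\tau(G_i,\Delta_{G_i}^\epsilon;M_{G_i})+n\delta_i.
\end{equation}
\end{proposition}

\begin{proof}
The divisors $L_i=K_{X_i}+\Delta_i+(n+2)M_i$ are big by Lemma \ref{basic}. We first show that $\vol(L_i)\to\infty$.

Let $(X,\Delta;M)$ be an admissible triple for which this volume is less than $v$, and apply Theorem \ref{birkar}. The divisor $M'$ is integral, nef and big. Since $M_0$ is ample, (2) and the rigidity lemma show that $X'\dashrightarrow X_0$ is a morphism. Let $\Delta'$ be the sum of its exceptional divisors and the strict transform of $\nu_*\Delta$. By (1) and admissibility, $\Delta'\leq B'$. So $(X',\Delta';M')$ is admissible, and it has the same threshold as $(X,\Delta;M)$. By (3) and Lemma \ref{finite}, this threshold lies in a finite set depending only on $n$, $I$ and $v$. As the $\tau_i$ are distinct, $\vol(L_i)\to\infty$.

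Let $\alpha_i$ be given by Lemma \ref{cut}, and put $\delta_i=\max\{0,\mu_{\alpha_i,\min}(T_{X_i})\}$. By \eqref{alpha}, $L_i\cdot\alpha_i\leq3n+4$. Lemma \ref{wronskian}, applied to $T_{X_i}$ whenever $\delta_i>0$, shows that $\delta_i\to0$. The foliation $T_{\alpha_i}^{>\delta_i}$ has rank less than $n$. Let $W_i$ and $G_i$ be as in Lemma \ref{cut}, with $\delta=\delta_i$. That lemma gives the last inequality in \eqref{chain}. The first follows from \eqref{pull} by restricting to $G_i$, and the second is clear.

It remains to check admissibility. We may choose $W_i$ so that the exceptional locus of $W_i\to(X_i)_0$ is a divisor. This divisor is contained in $\rd{\Delta_{W_i}}$. Let $G_{i,0}$ be the normalization of the image of $G_i$ in $(X_i)_0$. Then $G_i\to G_{i,0}$ is birational, and it is an open immersion outside $\rd{\Delta_{G_i}}$. Moreover $M_{G_i}$ is the pull-back of an ample Cartier divisor on $G_{i,0}$.
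\end{proof}

\begin{proof}[Proof of Theorem \ref{fujita}]
We first show that
\begin{equation}\label{limA}
\Lim\A_n\subseteq\A_{n-1}\cap[0,n-1]\qquad\text{for all }n\geq1.
\end{equation}
By induction we may assume that $\A_{n-1}$ is closed. Let $\tau_i\in\A_n$ be distinct positive numbers converging to $\tau$. By Theorem \ref{hanli}, we may assume $\tau_i>\tau$. Proposition \ref{singular} with $\epsilon=0$ shows that $\tau$ is a limit of elements of $\A_{n-1}$. So $\tau\in\A_{n-1}$.

Suppose that $\tau>n-1$; in particular $n\geq2$. We apply Proposition \ref{singular} again, now with $0<\epsilon<\tau-n+1$. Take $i\gg0$ and write $G=G_i$. By \eqref{chain},
\[
\tau(G,\Delta_G^\epsilon;M_G)>n-1+\epsilon.
\]
By Lemma \ref{basic}, $\dim G=n-1$ and there is a birational morphism $\rho:G\to\pp^{n-1}$ with $\oo_G(M_G)\cong\rho^*\oo(1)$.

Let $s=\deg\rho_*\Delta_G^\epsilon$, and choose a $\qq$-divisor $0\leq\Theta\leq\rho_*\Delta_G^\epsilon$ of degree $\min\{s,1\}$. All multiplicities of $\Theta$ are at most one, so $(\pp^{n-1},\Theta)$ is canonical; see (3.14.1) in \cite{Kol97}. Hence $K_G+\Delta_G^\epsilon\geq\rho^*(K_{\pp^{n-1}}+\Theta)$, and
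\[
\tau(G,\Delta_G^\epsilon;M_G)\leq n-\min\{s,1\}.
\]
It follows that $s<1-\epsilon$. So $\rho_*\rd{\Delta_G}=0$, and $\rho_*\Delta_G$ also has degree $s$. Therefore
\[
\tau(G,\Delta_G^\epsilon;M_G)\leq n-s\leq\tau(G,\Delta_G;M_G)\leq\tau_i.
\]
By \eqref{chain}, the numbers $\tau(X_i,\Delta_i^\epsilon;M_i)$ are greater than $\tau$ and converge to $\tau$. This contradicts Theorem \ref{hanli} and proves \eqref{limA}.

Iterating \eqref{limA}, we obtain
\[
\Lim^k\Sp_n^{lc}\subseteq\Lim^k\A_n\subseteq\Lim\A_{n-k+1}\subseteq\qq\cap[0,n-k].
\]

To see that $n-k$ occurs, consider the lattice simplex with vertices $0,a_1e_1,\dots,a_ne_n$, where the $a_j$ are positive integers with least common multiple $l$. It defines a $\qq$-factorial toric variety $X$, which is klt, and an ample Cartier divisor $M$. The lattice distances to the facets are $x_1,\dots,x_n$ and $l(1-\sum x_j/a_j)$. Hence
\[
\tau(X,0;M)=\frac1{a_1}+\dots+\frac1{a_n}+\frac1l.
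\]
Take $a_{k+1}=\dots=a_n=1$, and let $a_k,\dots,a_1$ tend to infinity in turn. This gives $n-k\in\Lim^k\Sp_n^{lc}$.
\end{proof}

The ACC remains true when $M$ is only nef and big, by Theorem \ref{hanli}. The bound $n-k$ does not.

\begin{example}
Let $b\geq2$. Let $X\to\pp^2$ be a toric birational morphism from a smooth surface whose fan contains the rays through $(2,1)$ and $(1,b)$, and let $M$ be the pull-back of a line. Let $\Delta$ be the sum of all invariant curves except those corresponding to $(2,1)$, $(1,b)$ and $(-1,-1)$. The threshold is the minimum of $1+x_1+x_2$ over the region
\[
x_1,x_2\geq0,\qquad2x_1+x_2\geq1,\qquad x_1+bx_2\geq1.
\]
It equals $1+\frac b{2b-1}$. These numbers accumulate at $\frac32$, which is greater than $n-1=1$.
\end{example}

For $k\geq2$, Theorem \ref{sharp} determines the integer part of the largest element of $\Lim^k\Sp_n$, but not its fractional part. The latter can be nonzero: for instance $\frac12\in\Lim^2\Sp_3\subseteq[0,1)$. By \eqref{iterate}, the accumulation points greater than one lie in a specific lower-dimensional spectrum. We do not know whether the converse holds.

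\begin{question}
Let $\tau\in\Sp_m$ with $\tau>1$. Is $\tau$ an accumulation point of $\Sp_{m+1+\rd\tau}$?
\end{question}

\end{document}
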